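\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\OG}[1]{\mathbf{O}(#1)}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}{Question}[section]
\numberwithin{equation}{section}

\title{Recovering a representation from its orbit space}
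\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act orthogonally on $V$, and assume that $V/G^0$ has no boundary. We prove that an isometry from $V/G$ onto the orbit space of any other representation is induced by a linear embedding of $V$, unless it is obstructed at a slice built from the quaternionic Hopf action. If $V/G$ itself has no boundary, the metric of $V/G$ and one sign for each Hopf stratum determine the representation. The signs are needed: we construct inequivalent reduced representations of connected groups with isometric quotients, which answers a question of Gorodski and Lytchak.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General observations}
An orthogonal representation $\rho:G\to\OG V$ of a compact Lie group defines a metric space, the orbit space $V/G$. Gorodski and Lytchak~\cite{GL} began the systematic study of the inverse problem. They call two representations \emph{quotient-equivalent} if the orbit spaces are isometric, and a representation \emph{reduced} if its group has the least dimension in its class. All our representations are effective. We identify two of them if a linear isometry conjugates one group to the other.

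The standard source of quotient-equivalences is the reduction to a minimal \emph{generalized section}. A generalized section is a subspace that contains regular points and contains the normal space to the orbit at each of them. Three questions in~\cite{GL} ask, in effect, whether there is any other source. Are quotient-equivalent reduced representations orbit-equivalent (Question~1.2)? For a reduced irreducible representation, how far is the isometry group of $V/G$ from $N(G)/G$, where $N(G)$ is the normalizer in $\OG V$ (Question~1.3)? Does every non-reduced representation have a proper generalized section (part of Question~1.4)?

We study these questions when $V/G^0$ has no boundary, that is, no stratum of codimension one. We call such a representation \emph{boundary-free}. This is the usual situation, cf.~\cite{GKW}. Note that $V/G$ may still have boundary. Thus Weyl groups are boundary-free, and so are the finite extensions of tori that occur as minimal reductions in~\cite{GL,GL2}.

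The basic result \cite[Prop.~1.1]{GL} says that quotient-equivalent boundary-free representations have the same dimension. The representation itself has been recovered in special cases: for finite groups~\cite{Sw}, in cohomogeneity at most three~\cite{St}, and for the toric reductions in \cite[\S7]{GL}. Mendes~\cite{Me} proved that isometries in the identity component of the isometry group of $V/G$ always lift to $V$. Isometries between quotients without boundary are known to be smooth~\cite{AR}, see also~\cite{AL}. Kuttler~\cite{Ku} and Schwarz~\cite{S2} studied the related problem of lifting automorphisms of complex quotients. They obtained positive results for tori and for modules containing the adjoint representation, and Schwarz showed that lifts need not exist.

\subsection{Main results}
Let $\rho':G'\to\OG{V'}$ be a second representation, and let $\pi$, $\pi'$ be the projections to the orbit spaces. Let $I:V/G\to V'/G'$ be an isometry. We always assume that $I$ preserves the origin, which is no restriction by \cite[\S5.1]{GL}. A \emph{lift} of $I$ is a smooth map $\varphi$ from an open subset of $V$ to $V'$ with $\pi'\circ\varphi=I\circ\pi$. We say that $I$ \emph{lifts at $q$} if it has a lift defined near $q$. A \emph{linear lift} $V\to V'$ is automatically an isometric embedding onto a generalized section (Lemma~\ref{linear}).

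There is a classical isometry without a linear lift. Let $\SP1$ act on $\Q^2$ by scalar multiplication. The quotient is the cone over the sphere $S^4(\frac12)$, on which the normalizer $\SP2\cdot\SP1$ acts as $\SO5$. Hence the antipodal map has no linear lift. We call $q\in V$ a \emph{Hopf point} if the slice representation of $G_q^0$ is, up to a trivial summand, the action of $\SP1\cdot C$ on $\Q^2$, where $C\subset\SP2$ is trivial or a circle. Hopf points project to strata of codimension $5$ or $4$, the \emph{Hopf strata}. They turn out to carry the only obstruction.

\begin{thm}\label{main}
Let $\rho$ be boundary-free and let $\rho'$ be arbitrary. An isometry $I:V/G\to V'/G'$ has a linear lift if and only if it lifts at every Hopf point of~$V$.
\end{thm}

The groups may be disconnected, the representations may be reducible, and the dimensions of $V$ and $V'$ may differ. In the absence of Hopf points we obtain answers to all three questions.

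\begin{cor}\label{rigid}
Let $\rho$ be boundary-free and without Hopf points.
\begin{enumerate}
\item[(a)] Every representation that is quotient-equivalent to $\rho$ has $\rho$ as its reduction to a minimal generalized section. In particular, $\rho$ is the only reduced representation in its class, and copolarity and abstract copolarity agree on this class.
\item[(b)] The group of isometries of $V/G$ fixing the origin is $N(G)/G$.
\end{enumerate}
\end{cor}

Assume now that Hopf points are present and that $\rho'$ is boundary-free as well. Then $I$ has a \emph{sign} on every Hopf stratum, which records whether it preserves the orientation of $S^4$ (Section~\ref{secsigns}).

\begin{thm}\label{signs}
Let $\rho$ and $\rho'$ be boundary-free. Then $I$ is induced by a linear isometry that conjugates $G$ to $G'$ if and only if all its signs are positive. If $V/G$ has $h$ Hopf strata, then at most $2^h$ boundary-free representations are quotient-equivalent to $\rho$, and $N(G)/G$ has index at most $2^h$ in the group of isometries of $V/G$ fixing the origin.
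\end{thm}

If $V/G$ has no boundary, every member of the class of $\rho$ is boundary-free. In that case the metric and the signs form a complete set of invariants. The index $2^h$ is attained by $\SP1^h$ acting on $(\Q^2)^h$. A change of sign may even change the representation, so that Question~1.2 of \cite{GL} has a negative answer in general.

\begin{thm}\label{example}
Let $\SU3\times\U1$ act on complex $3\times3$ matrices by
\[
(g,z)\cdot M=gM\operatorname{diag}(z^{a_1},z^{a_2},z^{a_3}).
\]
The effective representations given by $a=(3,0,0)$ and $a=(1,-2,-2)$ are reduced and have isometric orbit spaces without boundary. They are not orbit-equivalent.
\end{thm}

For most representations, an arbitrarily small piece of the quotient already determines $G^0$. Following Schwarz~\cite{S1}, call $\rho$ \emph{$3$-modular} if, for each $r\geq1$, the points of $V^\C$ with $r$-dimensional isotropy group in $G^\C$ form a set of codimension at least $r+3$. If $G^0$ is simple of dimension $g$, fixes no non-zero vector, and $\dim V\geq g(g+3)$, then $\rho$ is $3$-modular and Corollary~\ref{rigid} applies to it (Remark~\ref{large}).

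\begin{thm}\label{local}
Let $\rho$ be $3$-modular. Let $\sigma'$ be a Riemannian submersion from a non-empty open subset of a Euclidean space $V'$ onto an open subset of the regular part of $V/G$. Then there is an affine isometric embedding $\lambda:V\to V'$ with $\sigma'\circ\lambda=\pi$ on a non-empty open set. If the orbit spaces of two $3$-modular representations contain isometric non-empty open subsets, then the identity components of the groups are conjugate.
\end{thm}

\subsection{The generic case}
The idea is easiest to see for $3$-modular representations. Fix regular points $p\in V$ and $p'\in V'$ over the same point of the quotient, and let $v$ be a generic normal vector to the orbit at~$p$. As there is no boundary, the normal spaces along the line $p+tv$ span~$V$. Their mutual position can be read off from the metric of the quotient. This gives an isometric embedding $V\to V'$ which depends on $v$. The dependence is rational and homogeneous of degree zero. A pole can occur only if the complex plane spanned by $p$ and $v$ contains a non-zero point with infinite isotropy group. By $3$-modularity this happens in codimension at least two. Hence the embedding does not depend on $v$, and it is the desired lift.

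In general the suspicious directions may form a hypersurface. By induction over slices we show that only points of the null cone can cause poles. If they do, the quotient of the unit sphere has curvature bounded below by a constant larger than $1$. Such quotients have been classified by Gorodski~\cite{Go}.

\subsection{Questions}
Our results say nothing about classes that have no boundary-free member, such as that of $\SO3\times\U2$ acting on $\R^3\otimes\R^4$.

\begin{quest}
Is there a version of Theorem~\ref{main} for all reduced $\rho$, with a longer list of slices?
\end{quest}

\begin{quest}
Which systems of signs are realized by isometries?
\end{quest}

\subsection{Structure}
Section~\ref{secprelim} collects background material. In Section~\ref{seclines} we study horizontal lines and prove Theorem~\ref{local}. Section~\ref{secmain} contains the inductive step, and Section~\ref{seccurved} treats the cases in which it does not apply. Theorem~\ref{main} and Corollary~\ref{rigid} are proved in Section~\ref{secconclusion}. The last two sections contain the proofs of Theorems~\ref{signs} and~\ref{example}.

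\section{Preliminaries}\label{secprelim}

We write $n=\dim V$, $c=\dim V/G$ and $\cH_x=(\Lg x)^\perp$. Objects attached to $\rho'$ carry a prime. A property is \emph{generic} if it holds on an open dense set. Recall from \cite[\S5.1]{GL} that $V^G$ is the maximal Euclidean factor of $V/G$, and that $I$ splits accordingly. Applying this to tangent cones, we see that $I$ preserves the dimensions of strata.

\subsection{Boundary-free representations}

\begin{lem}\label{basic}
Let $\rho$ be boundary-free.
\begin{enumerate}
\item[(a)] The principal isotropy group is trivial, all slice representations are boundary-free, and the strata of points with infinite isotropy group have codimension at least $3$ in $V/G$.
\item[(b)] Any subgroup of $\OG V$ with the same orbits as $G$ equals $G$.
\item[(c)] If $\rho'$ is also boundary-free, then $\dim V=\dim V'$, and any linear lift of $I$ conjugates $G$ to $G'$. Moreover, $I$ is covered by an isometry $J:V/G^0\to V'/G'^0$, unique up to $G'$. It has a linear lift if and only if $I$ does.
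\end{enumerate}
\end{lem}

\begin{proof}
(a) By \cite[Prop.~5.2]{GL}, $\rho$ is reduced, so its principal isotropy group is trivial. The slices of $G^0$ are local models of $V/G^0$, and passing to a subgroup of finite index creates no boundary \cite[\S2.2]{GL}. This gives the second claim. The third follows, because a non-trivial connected linear group of cohomogeneity at most $2$ has boundary in its quotient.

(b) The group $\hat G$ of all orthogonal maps preserving each $G$-orbit is boundary-free, since $\hat G^0$ and $G^0$ have the same orbits. By (a) it acts freely on a regular orbit. So no proper subgroup of $\hat G$ is transitive on that orbit.

(c) The first claim follows from \cite[Prop.~1.1]{GL} and (b). By \cite[Lemma~3.6]{GL}, the orbifold parts of $V/G^0$ and $V'/G'^0$ are the universal coverings of those of $V/G$ and $V'/G'$. This gives $J$ and its uniqueness. A linear lift of $J$ lifts $I$. A linear lift of $I$ conjugates $G^0$ to $G'^0$, so it induces $J$ up to $G'$.
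\end{proof}

\subsection{Lifts and slices}

\begin{lem}\label{linear}
A linear lift $\ell$ is isometric, and $\ell\cH_x=\cH_{\ell x}$ for regular~$x$. Thus $\ell V$ is a generalized section, and $\nabla f(\ell x)=\ell\,\nabla(f\circ\ell)(x)$ for every $G'$-invariant polynomial $f$.
\end{lem}

\begin{proof}
The norm is the distance to the origin in the quotient, so $\ell$ is isometric. For $v\in\cH_x$ we have $|d\pi'(\ell v)|=|v|=|\ell v|$. Hence $\ell v$ is horizontal, and the remaining claims follow.
\end{proof}

Let $I\pi(q)=\pi'(q')$. Write $K=G_q$, $W=\cH_q$, and define $K'$, $W'$ in the same way. The differential of $I$ is an isometry $I_q:W/K\to W'/K'$. For small $w\in W$ and $w'\in W'$ we have $I\pi(q+w)=\pi'(q'+w')$ if and only if $I_q(Kw)=K'w'$.

\begin{lem}\label{slices}
For small $w\in W$, the isometry $I$ lifts at $q+w$ if and only if $I_q$ lifts at $w$. It lifts at $q$ if and only if $I_q$ has a linear lift $\ell$. In that case $I$ has a real analytic lift near $q$, and we have $\ell q=q'$ and $\ell(W^K)=W'^{K'}$.
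\end{lem}

\begin{proof}
Near $q$ there is an analytic retraction onto $q+W$ that moves each point inside its orbit, and similarly near $q'$. Composing with these retractions, and with an element of $G'$, we pass between lifts of $I$ and lifts of $I_q$. If $\psi$ lifts $I_q$ near $0$, then $d\psi_0=\lim_{t\to0}t^{-1}\psi(t\,\cdot)$ is a linear lift, as in~\cite{Me}. The equality $|q+w|=|q'+\ell w|$ gives $\langle q',\ell q\rangle=|q|^2$, hence $\ell q=q'$. Finally, $I_q$ preserves the maximal Euclidean factor.
\end{proof}

\subsection{Complex orbits}\label{complex}
We extend scalar products complex bilinearly and write $\top$ for the transpose. For $x\in V^\C$ we put $\cH_x=(\Lg^\C x)^\perp$. The \emph{null cone} $\cN\subset V^\C$ is the common zero set of the homogeneous invariants of positive degree. A set is \emph{saturated} if it is a union of fibers of $V^\C\to V^\C/\!/G^\C$.

A vector $a+ib$ is \emph{minimal} if $b\in\cH_a$. By Kempf and Ness~\cite{KN}, a $G^\C$-orbit is closed if and only if it contains a minimal vector. The isotropy group of a minimal vector $a+ib$ is $(G_a\cap G_b)^\C$. In particular, $\cN$ contains no non-zero minimal vector.

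We use Luna's slice theorem in its analytic form~\cite{Lu,Sn}. Let $y$ have a closed orbit and isotropy group $K^\C$. Let $W^\C$ be an invariant complement to $\Lg^\C y$ that contains $y$. Then $y$ has a $K^\C$-saturated neighborhood $U$ in $W^\C$ such that $G^\C\times_{K^\C}U\to V^\C$ is biholomorphic onto a saturated open set. Two points of $U$ have the same $G$-invariants if and only if they have the same $K$-invariants.

A point with closed orbit is \emph{stable} if its isotropy group is finite. It is \emph{principal} if this group is conjugate to the complexified principal isotropy group. Both conditions define saturated Zariski open cones. On the principal points, the quotient map is a holomorphic fiber bundle whose fibers are orbits.

\subsection{A dimension count}
Let $\rho$ be boundary-free, so that $n=c+\dim G$. Let $\Sigma\subset V^\C$ be a constructible set of points with $r$-dimensional isotropy groups. The conditions $x\in\cH_p$ and $p\in\cH_x$ are equivalent. The pairs $(x,p)$ with $x\in\Sigma$ that satisfy them form a set of dimension $\dim\Sigma+c+r$. Hence, for generic $p\in V$,
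\begin{equation}\label{count}
\codim(\Sigma\cap\cH_p^\C,\cH_p^\C)\geq\codim(\Sigma,V^\C)-r .
\end{equation}
The same holds for a real stratum $\Sigma\subset V$, with real dimensions. The right hand side is then the codimension of the image of $\Sigma$ in $V/G$.

\begin{lem}\label{stable}
For generic $p$, the non-stable points have codimension at least $2$ in $\cH_p^\C$.
\end{lem}

\begin{proof}
We may assume $\dim G>0$. By \eqref{count} and Lemma~\ref{basic}(a), some real plane in $\cH_p$ through $p$ contains no non-zero point with infinite isotropy group. All vectors in its complexification are minimal, and the non-zero ones are stable. A closed algebraic cone that meets a complex plane only at the origin has codimension at least $2$.
\end{proof}

\section{Horizontal lines}\label{seclines}

In this section $\rho$ is boundary-free and $\sigma'$ is a Riemannian submersion as in Theorem~\ref{local}. The main example is $I^{-1}\circ\pi'$ on the regular set. Let $Y$ be the manifold of pairs $(p,p')$ with $\pi(p)=\sigma'(p')$.

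\subsection{What the metric determines}
Fix $(p,p')\in Y$ with $p$ generic. We identify both horizontal spaces with the tangent space $\cH$ of the quotient, and write $V=\cH\oplus\cV$ and $V'=\cH\oplus\cV'$. For small $v\in\cH$ the points $x=p+v$ and $x'=p'+v$ have the same projection. Let $\tau_x:\cH_x\to V'$ be the resulting isometry onto the horizontal space at~$x'$.

Extend $v$ to a basic field along the fiber through $p$, and let $D_v:\cV\to V$ be its derivative. Explicitly, $D_v(Xp)=Xv$ for $X\in\Lg$. Write $D_v=S_v+B_v$, with $S_v:\cV\to\cV$ and $B_v:\cV\to\cH$. Up to sign, these are the shape operator and the O'Neill tensor; compare~\cite{GG}. Both are linear in $v$, and $S_v$ is symmetric. The vertical space at $x$ is the image of $1+D_v$. So $\cH_x$ is the image of
\[
E(x):\cH\to V,\qquad E(x)y=y-(1+S_v)^{-1}B_v^\top y .
\]
Define $S'_v$, $B'_v$ and $E'(x)$ in the same way from $\sigma'$.

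The two pull-backs of a function on the quotient agree on $p+\cH$ and $p'+\cH$. So their gradients at $x$ and $x'$ have the same $\cH$-component. Therefore
\begin{equation}\label{tau}
\tau_xE(x)=E'(x).
\end{equation}
As $\tau_x$ is isometric, $B_v(1+S_v)^{-2}B_v^\top=B'_v(1+S'_v)^{-2}B_v'^\top$. Replacing $v$ by $tv$ and expanding in $t$, we get
\begin{equation}\label{moments}
B_vS_v^jB_v^\top=B'_v(S'_v)^jB_v'^\top\qquad\text{for all } j\geq0 .
\end{equation}

\subsection{A rational family of isometries}
Let $\cC$ be the set of $v\in\cH^\C$ for which the images of the maps $S_v^jB_v^\top$, $j\geq0$, do not span $\cV^\C$. It is a closed algebraic cone. Let $\cD=\cD_p$ be the set of $x\in\cH_p^\C$ with infinite isotropy group in $G^\C$. By Lemma~\ref{stable}, $\cD$ has codimension at least $2$. For fixed $v$, the next lemma is a form of Kalman's uniqueness theorem for minimal realizations of linear systems~\cite{Ka}.

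\begin{lem}\label{kalman}
We have $\cC\subset\cD+\C p$. There is a rational map $v\mapsto L_v\in\operatorname{Hom}(\cV,\cV')^\C$, homogeneous of degree zero and regular outside $\cC$, such that $L_v$ is isometric and
\[
(1\oplus L_v)E(p+v)=E'(p+v).
\]
\end{lem}

\begin{proof}
For $v\in\cC$, the orthogonal complement of the span in question is a non-zero $S_v$-invariant subspace of $\ker B_v$. It contains an eigenvector $Xp$, say with eigenvalue $-\mu$. Then $X(v+\mu p)=0$, so $v\in\cD+\C p$. In particular, $\cC\neq\cH^\C$.

Let $v\notin\cC$ be real. By \eqref{moments}, the vectors $S_v^jB_v^\top y$ and the vectors $(S'_v)^jB_v'^\top y$ have the same scalar products. Hence there is a unique isometric embedding $L_v:\cV\to\cV'$ that maps the former to the latter. It satisfies $L_vB_v^\top=B_v'^\top$, $L_vS_v=S'_vL_v$ and $L_{tv}=L_v$ for $t\neq0$. By Cramer's rule, $L_v$ is rational in $v$ and regular at all complex $v\notin\cC$. The stated identity follows.
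\end{proof}

\subsection{Rigid pairs}\label{pairs}
We call $(p,p')$ \emph{rigid} if there is a linear map $\Lambda:V^\C\to V'^\C$ with $\Lambda E(x)=E'(x)$ for all $x$ near $p$. By \eqref{tau}, this means that $\Lambda$ restricts to $\tau_x$ on each $\cH_x$. For instance, a linear lift $\ell$ is such a map for the pair $(p,\ell p)$.

For small real $v\notin\cC$, the Taylor coefficients of $E(p+tv)$ show that
\begin{equation}\label{span}
\sum_{0\leq t\leq1}\cH_{p+tv}=V .
\end{equation}
Hence $\Lambda=1\oplus L_v$. Thus $\Lambda$ is unique, real and isometric, and it depends continuously on the rigid pair. The next proof uses broken horizontal lines, in the spirit of Wilking's dual foliations~\cite{Wi}.

\begin{lem}\label{propagate}
If all pairs in a non-empty open subset of $Y$ are rigid, then there is an affine isometric embedding $\lambda:V\to V'$ with $\sigma'\circ\lambda=\pi$ on a non-empty open set.
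\end{lem}

\begin{proof}
We work in a small open set of rigid pairs with $p$ generic. Put $\lambda_{p,p'}(z)=p'+\Lambda(z-p)$. Let $v\in\cH$ be small. The maps $\Lambda$ of the pairs $(p,p')$ and $(p+v,p'+v)$ both restrict to $\tau$ along the segment from $p$ to $p+v$. If $v\notin\cC$, they are equal by \eqref{span}. By continuity they are equal for all small $v$. Thus $\lambda_{p,p'}$ does not change when the pair moves along a short broken horizontal line. It follows that $\sigma'\lambda_{p,p'}(z)=\pi(z)$ at every endpoint $z$ of such a line.

It remains to see that these endpoints fill a neighborhood of $p$. By \eqref{span}, there is a basis of $V$ consisting of vectors $\xi_i\in\cH_{p+t_iv}$. Extend $v$ and the $\xi_i$ to local horizontal vector fields, and set
\[
\psi_i^s(z)=z+s\,\xi_i(z+t_iv(z)).
\]
Both $z$ and $\psi_i^s(z)$ are joined to $z+t_iv(z)$ by horizontal segments. The map $(s_1,\dots,s_n)\mapsto\psi_n^{s_n}\circ\dots\circ\psi_1^{s_1}(p)$ has partial derivatives $\xi_1,\dots,\xi_n$ at the origin. So its image contains a neighborhood of $p$.
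\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
For a $3$-modular representation, the strata with infinite isotropy groups have codimension at least $3$ in the quotient. Exceptional orbits of $G^0$ give no boundary \cite[Lemma~3.6]{GL}. So $\rho$ is boundary-free. By \eqref{count}, $\cD$ has codimension at least $3$ for generic $p$, so $\cC$ has codimension at least $2$. Hence $L_v$ is polynomial in $v$. Being homogeneous of degree zero, it is constant. Thus the pair is rigid, and Lemma~\ref{propagate} gives $\lambda$.

In the situation of the second claim, symmetry gives $\dim V=\dim V'$. Then $\lambda$ locally maps orbits onto orbits. It therefore matches the $G^0$-invariant polynomials with the $G'^0$-invariant ones, and maps all $G^0$-orbits onto $G'^0$-orbits. In particular, $G'^0$ fixes $\lambda(0)$. The linear part of $\lambda$ conjugates $G^0$ to $G'^0$ by Lemma~\ref{basic}(b).
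\end{proof}

\begin{rem}\label{large}
Let $G^0$ be simple of dimension $g$, with $V^{G^0}=0$ and $n\geq g(g+3)$. Any non-zero $X\in\Lg^\C$ has $g$ conjugates that span $\Lg^\C$, so $\rk X\geq n/g\geq g+3$. The pairs $(X,x)$ with $X\neq0$ and $Xx=0$ therefore form a set of dimension at most $n-3$. This is $3$-modularity. At a Hopf point, a non-zero nilpotent element of $\mathfrak{sp}(1)^\C$ would have rank $4$ on the slice and rank at most $g-3$ on the tangent space to the orbit. So there are no Hopf points.
\end{rem}

\section{Main argument}\label{secmain}

The inductive step is the following result.

\begin{prop}\label{step}
Let $\rho$ be boundary-free with $c\geq2$, and assume that $I$ lifts at every $q\neq0$. Assume that $\cD_p\cap\cN$ is empty or has codimension at least $3$ in $\cH_p^\C$, for all $p$ in a non-empty open set of regular points. Then $I$ has a linear lift.
\end{prop}

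Fix $(p,p')\in Y$, with $p$ generic in this open set. The identification of the horizontal spaces takes $p$ to $p'$, since both are the gradient of half the squared distance to the origin. Thus $x\mapsto x'$ is linear on $\cH$. We have $S_p=1$ and $B_p=0$. Hence $E(x)=1-S_x^{-1}B_x^\top$ is rational and homogeneous of degree zero, and the same holds for $E'(x)$. We use \eqref{tau} to define $\tau_x$ for generic $x\in\cH^\C$.

\subsection{Invariant polynomials}
For a $G'$-invariant polynomial $f$, let $F$ denote the $G$-invariant function on $V$ that corresponds to it under $I$.

\begin{lem}\label{polynomial}
$F$ is a polynomial, and $F(x)=f(x')$ for $x\in\cH^\C$.
\end{lem}

\begin{proof}
We may take $f$, and hence $F$, homogeneous of degree $d$. By Lemma~\ref{slices}, $F$ is analytic on $V\setminus\{0\}$. The equality $F(x)=f(x')$ holds near $p$, so it holds on the connected set $\cH\setminus\{0\}$.

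Pull back the Euclidean metric by the map $G\times\cH\to V$, $(g,x)\mapsto gx$. In a left invariant frame its coefficients are polynomial in $x$, and its determinant is a constant multiple of $(\det S_x)^2$. Therefore $(\Delta^kF)|_{\cH}$ is a polynomial divided by a power of $\det S_x$. On a real plane through $p$, the function $\det S_{sp+tv}=\det(s+tS_v)$ is a product of real linear forms. As $\Delta^kF$ is continuous off the origin, it is a polynomial on this plane. It is homogeneous of degree $d-2k$, so it vanishes for $k=\lfloor d/2\rfloor+1$. Since $\cH$ meets all orbits, $\Delta^kF=0$ on $V\setminus\{0\}$.

Expand $F$ into terms $|x|^dY_j$, with $Y_j$ a spherical harmonic of degree~$j$. We have $\Delta(|x|^aY_j)=(a-j)(a+j+n-2)|x|^{a-2}Y_j$. Hence only $j=d,d-2,\dots$ can occur, and $F$ is a polynomial.
\end{proof}

For generic $x\in\cH^\C$, the gradients $\nabla F(x)$ span $\cH_x$, and we have $\tau_x\nabla F(x)=\nabla f(x')$. Indeed, both statements hold for real $x$ near $p$.

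\subsection{Good points}
Call $x_0\in\cH^\C$ \emph{good} if there is a holomorphic map $x\mapsto\Lambda(x)\in\operatorname{Hom}(V,V')^\C$, defined near $x_0$, with $\Lambda(x)E(x)=E'(x)$. Equivalently, $\Lambda(x)\nabla F(x)=\nabla f(x')$ for all $f$.

\begin{lem}\label{good1}
Every point outside $\cD$ is good.
\end{lem}

\begin{proof}
Outside $\cD$, the spaces $\cH_x$ form a holomorphic subbundle of the trivial bundle with fiber $V^\C$, and $\tau$ is meromorphic on it. The map $\tau_x$ is the projection to $\cH^\C$ followed by $E'(x)$. So it is holomorphic where $\det S'_x\neq0$. By Lemma~\ref{kalman}, it is also holomorphic outside $p+\cC$. Every irreducible component of $p+\cC$ contains $p$, and $\det S'_p=1$. Hence $\tau$ is holomorphic outside a set of codimension $2$, and so it has no poles. Extend it locally by zero on a complementary subbundle.
\end{proof}

\begin{lem}\label{good2}
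Every point outside $\cN$ is good.
\end{lem}

\begin{proof}
Let $x_0\notin\cN$. We compare $x$ and $x'$ inside slices.

\emph{Step 1: the slices.}
The orbit closure of $x_0$ contains a minimal vector $y=a+ib\neq0$. Choose $q\neq0$ in the real span of $a$ and $b$ with $G_q=G_a\cap G_b$; for instance, $q=a+tb$ with $t\neq0$ small. We use the notation of Lemma~\ref{slices}, and let $\ell:W\to W'$ be a linear lift of $I_q$. Then $a,b\in W^K$.

Up to a complex factor, either $y=q$, or $y=v+\mu q$ with $v\in W^K$ and $\mu\notin\R$. Since the shape operators of the orbit $Gq$ have real eigenvalues, $W^\C$ is a complement to $\Lg^\C y$. We have $\ell q=q'$ and $\ell a,\ell b\in W'^{K'}$. So $y'=\ell y$ is minimal with isotropy group $K'^\C$, and $W'^\C$ is a complement to $\Lg'^\C y'$. The slice theorem gives neighborhoods $U$ of $y$ and $U'$ of $y'$. Write $F_W=F|_W$ and $f_{W'}=f|_{W'}$. Then $f_{W'}\circ\ell=F_W$, because these polynomials agree near $q$.

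We have $f(x_0')=F(x_0)=F(y)=f(y')$ for all $f$. Hence, for $x$ in a small ball $\Omega\subset\cH^\C$ around $x_0$, we can write
\[
x=g(x)w(x),\qquad x'=g'(x)w'(x),
\]
with holomorphic maps $g$, $g'$, $w$, $w'$ into $G^\C$, $G'^\C$, $U$, $U'$. The points $w(x_0)$ and $y$ have the same $K$-invariants, so $\ell w(x_0)\in U'$. After shrinking $\Omega$, we have $\ell w(x)\in U'$. Since $f(\ell w(x))=F(x)=f(w'(x))$, the points $\ell w(x)$ and $w'(x)$ have the same $K'$-invariants.

The decomposition $x=g(x)w(x)$ extends to a neighborhood of $x_0$ in $V^\C$. Put $\alpha(x)=(g(x)|_{W^\C})^\top$ and $\beta(x)=(dw_x)^\top$. By the chain rule,
\begin{equation}\label{chain}
\alpha(x)\nabla F(x)=\nabla F_W(w(x)),\qquad \beta(x)\nabla F_W(w(x))=\nabla F(x).
\end{equation}
Define $\alpha'$ and $\beta'$ in the same way for $\rho'$.

\emph{Step 2: a family of linear lifts.}
Let $\mathcal L=K'^\C\circ\ell\subset\operatorname{Hom}(W,W')^\C$. We claim:

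\smallskip
$(*)$ \emph{Let $\xi(x)\in W^\C$ and $\xi'(x)\in W'^\C$ be holomorphic. Assume that $\ell\xi(x)$ is principal and has the same $K'$-invariants as $\xi'(x)$. Then exactly one element of $\mathcal L$ maps $\xi(x)$ to $\xi'(x)$, and it depends holomorphically on~$x$.}
\smallskip

Indeed, let $P\subset K'$ be the isotropy group of $\ell u$, for a generic $u\in W$. It is a principal isotropy group. For $k\in P$, the linear lifts $\ell$ and $k\ell$ agree at $u$. They are equal, by the uniqueness in Subsection~\ref{pairs} applied to the slice. So $P^\C$ fixes $\ell W^\C$ pointwise, and it is the full isotropy group of each principal point of $\ell W^\C$. This gives uniqueness in $(*)$. Existence and holomorphy hold because the principal orbits are the fibers of a holomorphic bundle.

For generic $x\in\Omega$ the point $x'$ is principal, hence so are $w'(x)$ and $\ell w(x)$. Then $(*)$ gives $\ell_x\in\mathcal L$ with $\ell_xw(x)=w'(x)$. By Lemma~\ref{linear} and equivariance,
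\begin{equation}\label{gradients}
\ell_x\nabla F_W(w(x))=\nabla f_{W'}(w'(x)).
\end{equation}

\emph{Step 3: extension of $\ell_x$.}
Let $x_1\in\Omega$ be stable. Then $w_1=w(x_1)$ is stable for $K$. For $z\in W^\C$, write $\cH^W_z$ for the orthogonal complement of $\mathfrak k^\C z$ in $W^\C$. Let $z$ be a minimal vector in the orbit of $w_1$. Then $\bar z\in\cH^W_z$. Moreover, $\cH^W_z$ is a complement to $\mathfrak k^\C\bar z$, since $\langle X\bar z,\bar Xz\rangle>0$ for $X\neq0$. Hence $K^\C\cdot\cH^W_{w_1}$ has interior points.

The vectors $\xi$ with $\ell\xi$ principal form a dense $K^\C$-invariant open set, which therefore meets $\cH^W_{w_1}$. So near $x_1$ there is a holomorphic section $\xi(x)\in\cH^W_{w(x)}$ with $\ell\xi(x)$ principal. By Lemma~\ref{good1}, $x_1$ is good. Let $\Lambda_1(x)$ be a corresponding map, and put
\[
\xi'(x)=\alpha'(x)\Lambda_1(x)\beta(x)\xi(x).
\]
For generic $x$, the gradients $\nabla F_W(w(x))$ span the $c$-dimensional space $\cH^W_{w(x)}$. So \eqref{chain} and \eqref{gradients} give $\xi'(x)=\ell_x\xi(x)$. By continuity, $\xi'(x)$ and $\ell\xi(x)$ have the same invariants for all $x$ near $x_1$. Now $(*)$ shows that $\ell_x$ extends holomorphically over $x_1$.

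The non-stable points have codimension at least $2$. Thus $\ell_x$ extends to a holomorphic map $\Omega\to\operatorname{Hom}(W,W')^\C$. By \eqref{chain} and \eqref{gradients}, the map $\Lambda(x)=\beta'(x)\ell_x\alpha(x)$ shows that $x_0$ is good.
\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Proposition~\ref{step}]
By the last two lemmas, the set $\Omega=\cH^\C\setminus(\cD\cap\cN)$ is covered by open sets that carry holomorphic solutions $\Lambda_i$ of $\Lambda_iE=E'$. Outside $\cD$, the map $D_x^\top:V^\C\to\cV^\C$ is onto and has kernel $\cH_x$. Hence
\[
\Lambda_i(x)-\Lambda_j(x)=C_{ij}(x)D_x^\top
\]
with unique holomorphic maps $C_{ij}$. They extend over $\cD$, which has codimension at least $2$, and they form a cocycle.

By Scheja's theorem~\cite{Sch}, $H^1(\C^c\setminus A,\mathcal O)=0$ for every analytic set $A$ of codimension at least $3$. So $C_{ij}=C_i-C_j$ with holomorphic $C_i$. The maps $\Lambda_i-C_iD_x^\top$ define one solution $\Lambda$ on $\Omega$, and it extends to $\cH^\C$. As $E$ and $E'$ are homogeneous of degree zero, $\Lambda(tx)E(x)=E'(x)$ for all $t\neq0$. Letting $t\to0$, we obtain $\Lambda(0)E(x)=E'(x)$. Thus $(p,p')$ is rigid.

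Lemma~\ref{propagate} now gives an affine map $\lambda$ with $f\circ\lambda=F$ on an open set, for all $f$. By Lemma~\ref{polynomial} this holds on all of $V$. Invariant polynomials separate orbits, so $\lambda$ is a lift. It preserves the origin, hence it is linear.
\end{proof}

\section{Highly curved quotients}\label{seccurved}

Let $S(V)$ be the unit sphere. The quotient $S(V)/G$ is \emph{highly curved} if it has dimension at least $2$ and the infimum of the sectional curvatures of its regular part is larger than $1$. We need the following part of Gorodski's classification.

\begin{thm}[{\cite[Thm.~1.1]{Go}}]\label{curved}
If $S(V)/G$ is highly curved, then one of the following holds.
\begin{enumerate}
\item $S(V)/G$ is a Riemannian orbifold.
\item $G^0=\U2$ acts irreducibly on $\C^4$.
\item $G^0=\SP1$ acts on $\Q\oplus\Ima\Q$ by $g(x,y)=(gx,gyg^{-1})$.
\item $G^0$ is the image of $\SP m\times\U1$ acting on $\C^{2m}\oplus\C^{2m}$, where $\SP m$ acts diagonally and $\U1$ acts with distinct weights $r,s\geq0$.
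\end{enumerate}
In cases {\rm(2)--(4)} the quotient is highly curved.
\end{thm}

In case (4) with $m\geq2$, the cohomogeneity is $5$ and $V/G^0$ has boundary. Indeed, at a generic pair of quaternionically dependent vectors, the non-trivial part of the connected slice is $\SP{m-1}$ acting on $\Q^{m-1}$. For $m=1$ the origin is a Hopf point. The representation is then boundary-free, since the circle acts on $S^4$ with the non-zero weights $r\pm s$. Case (2) is boundary-free by \cite[Thm.~1.8]{GL}. In case (3) there is only one singular orbit in the sphere. The non-trivial part of its connected slice is the Hopf action of $\U1$ on $\C^2$. So this case is boundary-free, and the quotient is not an orbifold \cite[\S3.4]{GL}.

\begin{lem}\label{nullcone}
Let $\rho$ be boundary-free. Assume that the origin is not a Hopf point and that $\rho$ is not as in case {\rm(3)}. Then the hypothesis of Proposition~\ref{step} on $\cD_p\cap\cN$ holds.
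\end{lem}

\begin{proof}
The sets $\cD_p$ and $\cN$ depend only on $G^0$. We may thus assume that $G$ is connected and non-trivial, so $c\geq3$. If $\cH_p^\C\cap\cN$ has codimension at least $3$ for one regular $p$, the same holds for nearby points and we are done. Otherwise, every three-dimensional subspace of every $\cH_p^\C$, with $p$ regular, meets $\cN\setminus\{0\}$.

We claim that $S(V)/G$ is then highly curved. If not, O'Neill's formula gives orthonormal triples $p_i,v_i,w_i\in\cH_{p_i}$, with $p_i$ regular and $B_{v_i}^\top w_i\to0$. Hence $\langle Xv_i,w_i\rangle=\langle Xp_i,B_{v_i}^\top w_i\rangle\to0$ for all $X\in\Lg$. A subsequence of the spans of these triples converges to a subspace $\Pi$ with $\Lg\Pi\perp\Pi$. All vectors of $\Pi^\C$ are minimal. But $\Pi^\C$ meets $\cN\setminus\{0\}$ by compactness, a contradiction.

By Theorem~\ref{curved} and our assumptions, we are in case (1) or (2). The origin has codimension $c\geq3$. By \eqref{count}, it suffices to show that $\codim\Sigma_r-r\geq3$ for $r\geq1$. Here $\Sigma_r$ is the set of non-zero points of $\cN$ with $r$-dimensional isotropy group.

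In case (1), $S(V)$ has no singular orbits \cite[Lemma~3.6]{GL}. So $G$ has rank one and $0$ is not a weight. If $G$ is a circle, all $\Sigma_r$ are empty. Otherwise $\Lg=\mathfrak{su}(2)$, and any non-zero isotropy algebra of a non-zero vector is spanned by a nilpotent element $e$. The nilpotent lines form a curve, so $\codim\Sigma_1-1\geq\rk e-2$. The module $V$ is a sum of irreducible representations $\C^{2j}$, and each contributes $4j-2$ to the rank of $e$ on $V^\C$. Thus $\rk e\geq6$, unless $V$ is $\Q$ or $\Q\oplus\Q$. Both are excluded.

In case (2), $V^\C$ is the sum of $\C^4$ and its dual. A non-zero $X\in\Lg^\C$ has a kernel of dimension at most $1$ on each summand. The $X$ with non-zero kernel form a set of dimension at most $3$. Counting pairs $(X,x)$ with $Xx=0$, we get $\dim\Sigma_r+r\leq5=n-3$.
\end{proof}

\begin{lem}\label{seven}
If $\rho$ is as in case {\rm(3)}, then $I$ has a linear lift.
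\end{lem}

\begin{proof}
The space $S(V')/G'$ is highly curved, has dimension $3$, and is not an orbifold. So $\rho'$ is in case (2), in case (3), or in case (4) with $m=1$. It is therefore boundary-free, and $\dim V'=7$. This leaves case (3). By Lemma~\ref{basic}(c), it suffices to lift the isometries of $S^6/\SP1$.

Such an isometry fixes the singular point and is determined by its action on the space of directions $S^2(\frac12)$. So the isometry group embeds into $\OG3$. The linear maps $(x,y)\mapsto(xa,\pm y)$, with $a\in\SP1$, commute with $G^0$. They act on the invariant $\bar xyx\in\Ima\Q$ as the full group $\OG3$. Hence they induce all isometries.
\end{proof}

\section{Conclusion}\label{secconclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition is clearly necessary. For the converse we use induction on $\dim V-\dim V^G$. Splitting off the Euclidean factor, we may assume $V^G=0$. If $c\leq1$, then $G$ is finite, $\dim V\leq1$, and any linear isometric embedding $V\to V'$ is a lift.

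Let $c\geq2$ and $q\neq0$. The slice representation at $q$ is boundary-free and fixes $q$. If $w$ is a Hopf point of the slice, then $q+tw$ is a Hopf point of $V$ for small $t>0$. By Lemma~\ref{slices} and scaling, $I_q$ lifts at $w$. By induction $I_q$ has a linear lift, so $I$ lifts at $q$.

If the origin is a Hopf point, then $I$ lifts at $0$ and has a linear lift by Lemma~\ref{slices}. In case (3) of Theorem~\ref{curved} we apply Lemma~\ref{seven}. In all other cases we apply Lemma~\ref{nullcone} and Proposition~\ref{step}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rigid}]
Every $I$ has a linear lift $\ell$. The generalized section $\ell V$ is minimal, since a smaller one would contradict \cite[Prop.~1.1]{GL}. The reduction of $\rho'$ to $\ell V$ has the same orbits as $\ell G\ell^{-1}$. The two groups agree by Lemma~\ref{basic}(b), which proves (a). For $\rho'=\rho$, Lemma~\ref{basic}(c) gives $\ell\in N(G)$. By Lemma~\ref{basic}(b), only elements of $G$ act trivially on $V/G$. This proves (b).
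\end{proof}

\section{Signs}\label{secsigns}

We now prove Theorem~\ref{signs}. Let $\rho$ and $\rho'$ be boundary-free, and let $q$ be a Hopf point. Write $W=T\oplus\Q^2$ and $K^0=\SP1\cdot C$. Then $W/K^0$ is the product of $T$ with the cone over $S^4(\frac12)/C$. Its only stratum of codimension at least $4$ is $T$. By Lemma~\ref{basic}(c), $I_q$ is covered by an isometry $J:W/K^0\to W'/K'^0$.

We claim that $q'$ is a Hopf point. This is clear if $J^{-1}$ has a linear lift. Otherwise $W'$ contains a Hopf point, by Theorem~\ref{main}. Its stratum has codimension at least $4$, so it lies in the Euclidean factor $J(T)$. This point is thus fixed by $K'^0$, and the claim follows.

Hence $J$ induces an isometry $S^4/C\to S^4/C'$. The actions of $C$ and $C'$ on $\R^5$ are boundary-free and have no Hopf points. By Theorem~\ref{main} and Corollary~\ref{rigid}, this isometry comes from some $A\in\OG5$, unique up to $C'$. The \emph{sign} of $I$ at $q$ is $\det A$. The groups $K$ and $K'$, as well as any change of the identifications with $\Q^2$, normalize $\SP1$. So they act on $S^4$ through $\SO5$. The sign is therefore well defined, and it is multiplicative under composition.

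If $\det A=1$, then $A$ comes from $\SP2$ and $J$ has a linear lift. Conversely, a linear lift of $J$ conjugates $K^0$ to $K'^0$. It then normalizes their commutator subgroup $\SP1$, so $\det A=1$. Thus the sign is positive exactly when $I$ lifts at $q$.

Since $I_q$ splits off the factor $W^K$, it lifts at $t\in W^K$ if and only if it lifts at $0$. By Lemma~\ref{slices}, the sign is constant on each connected Hopf stratum. The first claim of Theorem~\ref{signs} now follows from Theorem~\ref{main} and Lemma~\ref{basic}(c).

Finally, let $I_1$ and $I_2$ be isometries from $V/G$ onto quotients of boundary-free representations, with the same $h$ signs. Then all signs of $I_2\circ I_1^{-1}$ are positive, so this isometry has a linear lift. This gives both bounds. \qed

\section{An example}\label{secexample}

We finish with the proof of Theorem~\ref{example}. Let $V$ be the space of complex $3\times3$ matrices. The $\SU3$-orbit of $M\in V$ under left multiplication is determined by the pair $(P,\delta)=(M^*M,\det M)$. Define an involution of $V/\SU3$ by
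\[
\iota(P,\delta)=(P,\bar\delta).
\]
It sends the orbit of $M$ to the orbit of $\tilde M=\zeta M$, where $\zeta$ is a unit scalar with $\zeta^3\delta=\bar\delta$.

\begin{lem}
The involution $\iota$ is an isometry.
\end{lem}

\begin{proof}
The squared distance between the orbits of $M$ and $N$ is
\[
|M|^2+|N|^2-2m(MN^*),\qquad m(Z)=\max_{g\in\SU3}\operatorname{Re}\operatorname{tr}(gZ).
\]
The function $m$ is invariant under complex conjugation and under multiplication by $\SU3$ on either side. By the second property, it depends only on the singular values and the determinant. The matrices $\tilde M\tilde N^*$ and $\overline{MN^*}$ have the same singular values and the same determinant. Hence $m(\tilde M\tilde N^*)=m(MN^*)$.
\end{proof}

The matrices $\operatorname{diag}(z^3,1,1)$ and $\operatorname{diag}(z,z^{-2},z^{-2})$ differ by a scalar, so they act on $P$ in the same way. They multiply $\delta$ by $z^3$ and $z^{-3}$, respectively. Thus $\iota$ intertwines the two circle actions on $V/\SU3$, and the two orbit spaces are isometric.

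Next we show that there is no boundary. For $a=(3,0,0)$, the effective group consists of the pairs $(g,t)$ with $t=z^3$. Such a pair fixes the matrix with columns $m_1,m_2,m_3$ if and only if
\[
gm_1=t^{-1}m_1,\qquad gm_2=m_2,\qquad gm_3=m_3 .
\]
If $m_1\neq0$ and $m_2,m_3$ are independent, this forces $g=1$ and then $t=1$. If $m_1,m_2$ are independent and not Hermitian orthogonal, it forces $t=1$ and then $g=1$. The remaining matrices form a set of real codimension~$6$. By \cite[Lemma~4.1]{GL}, a stratum over the boundary would have codimension at most $4$ in $V$. So the common quotient has no boundary, and both representations are reduced by \cite[Prop.~5.2]{GL}.

If they were orbit-equivalent, the two groups would be conjugate by Lemma~\ref{basic}(b). But the central circle of the first group fixes a subspace of real dimension $12$, and that of the second fixes only the origin. This proves Theorem~\ref{example}. \qed

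\end{document}
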